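\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\vep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Tropical R maps as the exchange of two vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kashiwara, Nakashima and Okado on the existence, explicit form and uniqueness of tropical R maps for the affine geometric crystals $\cV(\g)_l$. After a discrete Darboux transformation, the tropical R map becomes the exchange of two vectors. Schur's lemma shows that a product of these crystals has no non-trivial automorphism. This gives the Yang--Baxter equation, and it gives uniqueness for all complex spectral parameters without a normalization.
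\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Introduction}

Solutions of the Yang--Baxter equation often arise as isomorphisms that reverse the order of a product. Quantum R-matrices do this for modules over a quantum affine algebra, and combinatorial R-matrices do it for crystals. Tropical R maps do it for the geometric crystals of Berenstein and Kazhdan \cite{BK}, whose Kac--Moody version is due to Nakashima \cite{N}.

Kashiwara, Nakashima and Okado built an affine geometric crystal inside the fundamental representation $W(\varpi_1)$ in \cite{KNO1}, and deformed it to a family $\{\cV(\g)_l\}_{l\in\C^\times}$ in \cite{KNO2}. The main theorem of \cite{KNO2} concerns
\begin{equation}\label{types}
\g=A_n^{(1)},\ B_n^{(1)},\ D_{n+1}^{(2)},\ A_{2n}^{(2)}\ (n\ge2),\quad
A_{2n-1}^{(2)}\ (n\ge3),\quad D_n^{(1)}\ (n\ge4).
\end{equation}
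It says that the family has a tropical R map, which is given by explicit formulas and is determined by its value at one point.

Their proof starts from the maps of Yamada \cite{Y} for $A_n^{(1)}$ and of Kuniba, Okado, Takagi and Yamada \cite{KOTY1} for $D_n^{(1)}$. The latter rests on a long verification that a given birational map solves an equation $M(x,z)M(y,z)=M(x',z)M(y',z)$ between $2n\times2n$ matrices. Four foldings then produce the remaining types. Uniqueness is obtained from ultra-discretization, the connectedness of limits of perfect crystals, and a criterion for prehomogeneity. Type $A_n^{(1)}$ has other treatments, such as \cite{E,F}, but we know of no other proof of the whole theorem.

In this paper we prove the theorem directly (Theorems \ref{exist} and \ref{unique}). We assume no known R map, and we use neither the matrix equation nor ultra-discretization nor the prehomogeneity criterion. One formula covers the five types other than $A_n^{(1)}$. Our uniqueness statement is stronger than that of \cite{KNO2}, since no value has to be prescribed.

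The construction runs as follows. A point of $\cV(\g)_l$ is a vector up to a scalar, and the crystal structure is encoded by the functions $\gamma_i$ and by linear vector fields $E_i$. On a product, the corresponding vector field is $E_i^x+\gamma_i(x)^{-1}E_i^y$. A change of variables $(x,y)\mapsto(x,w)$, linear in $y$, turns it into $E_i^x+E_i^w$ and makes $\gamma_i(x)\gamma_i(y)$ symmetric in $x$ and $w$. Exchanging $x$ and $w$ is therefore an isomorphism of geometric crystals.

The matrix of this change of variables also gives uniqueness. It satisfies a linear differential equation, and Schur's lemma shows that the equation determines it up to a scalar. The point can be read off from the matrix, so a product of our crystals has no automorphism other than the identity.

Several ingredients come from earlier work. The realization in $W(\varpi_1)$, folding, and the deduction of the Yang--Baxter equation from uniqueness are from \cite{KNO1,KNO2}. For the exponential form of $e_i^c$ see \cite{BK,N} and \cite[Proposition 3.2]{O}. Our change of variables is a discrete Darboux transformation, of binary type outside $A_n^{(1)}$, and its symmetry is a form of the classical permutability theorem \cite{MS}. Yang--Baxter maps were related to BKP and DKP soliton equations in \cite{KOTY2,KNW}. Recovering a factor from the value of a matrix product at a singular parameter is a device used in \cite{KOTY1,GV,F}, and the action of a Lax matrix on one argument of a Yang--Baxter map appears in \cite{SV,F}. Section numbers of \cite{KNO2} refer to the arXiv version.

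%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Geometric Crystals}

\subsection{Definitions}
We recall the definitions from \cite{BK,N}. Let $(a_{ij})_{i,j\in I}$ be the Cartan matrix of $\g$.

\begin{df}
A {\it pre-geometric crystal} is an irreducible complex variety $X$ with rational $\C^\times$-actions $e_i$ and non-zero rational functions $\gamma_i,\vep_i$ $(i\in I)$ such that
\[
\gamma_j(e_i^c x)=c^{a_{ij}}\gamma_j(x),\qquad \vep_i(e_i^cx)=c^{-1}\vep_i(x).
\]
It is a {\it geometric crystal} if the {\it Verma relations} hold: for $t$ in the maximal torus, the map $e_{i_1}^{\beta_1(t)}\cdots e_{i_r}^{\beta_r(t)}$, where $\beta_j=s_{i_r}\cdots s_{i_{j+1}}\alpha_{i_j}$, is the same for all reduced words of a given element of the Weyl group. An {\it isomorphism} is a birational map preserving all $e_i,\gamma_i,\vep_i$.
\end{df}

It suffices to impose the Verma relations for words in two letters. With $\varphi_i=\gamma_i\vep_i$, the product $X\times Y$ is defined by
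\begin{equation}\label{product}
\begin{gathered}
\gamma_i(x,y)=\gamma_i(x)\gamma_i(y),\qquad
\vep_i(x,y)=\vep_i(x)+\frac{\vep_i(y)}{\gamma_i(x)},\\
e_i^c(x,y)=(e_i^{c_1}x,\,e_i^{c/c_1}y),\qquad
c_1=\frac{c\varphi_i(x)+\vep_i(y)}{\varphi_i(x)+\vep_i(y)}.
\end{gathered}
\end{equation}
This is an associative operation on pre-geometric crystals.

\subsection{Vector fields}
Define a rational vector field $D_i$ on $X$ by
\[
(D_if)(x)=\vep_i(x)\,\frac{d}{dc}f(e_i^cx)\Big|_{c=1}.
\]

\begin{lem}\label{fields}
\begin{enumerate}[{\rm(i)}]
\item A birational map of pre-geometric crystals is an isomorphism if and only if it preserves all $\gamma_i$ and $D_i$.
\item On $X\times Y$ we have $D_i=D_i^X+\gamma_i(x)^{-1}D_i^Y$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We recover $\vep_i$ from $D_i\gamma_i=2\vep_i\gamma_i$. The flow of $D_i/\vep_i$ then determines $e_i^c$ for $c$ near $1$, hence as a rational map.

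(ii) At $c=1$ the derivatives of $c_1$ and $c/c_1$ are $\varphi_i(x)/(\varphi_i(x)+\vep_i(y))$ and $\vep_i(y)/(\varphi_i(x)+\vep_i(y))$. Multiplied by $\vep_i(x,y)$, they become $\vep_i(x)$ and $\vep_i(y)/\gamma_i(x)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Affine Geometric Crystals}

In this section we write $\cV(\g)_l$ in linear coordinates. For each type and each $L\in\C^\times$ we specify a vector space $W_L$, a cone in it, and linear maps $E_i$, polynomials $\tau_i$ and functions $\gamma_i$ for $i\in I$. We also regard $E_i$ as a linear vector field, and describe it by its action on coordinates. Coordinates that are not mentioned are sent to $0$.

\subsection{$A_n^{(1)}$-case}
Put $N=n+1$, $L=l$ and $I=\Z/N\Z$. Let $W_L$ be the space of sequences $(a_k)_{k\in\Z}$ with $a_{k+N}=La_k$, with coordinates $a_1,\dots,a_N$. The cone is all of $W_L$. For $1\le k\le N$ put
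\[
E_ka_k=a_{k+1},\qquad \tau_k=a_k,\qquad \gamma_k=\frac{a_k^2}{a_{k-1}a_{k+1}}.
\]

\subsection{The other cases}\label{chain}
Each remaining Dynkin diagram is a chain with two ends, which we label as follows.
\[
\begin{array}{c|ccccc}
\g&D_n^{(1)}&A_{2n-1}^{(2)}&B_n^{(1)}&D_{n+1}^{(2)}&A_{2n}^{(2)}\\ \hline
\text{left end, right end}&\mathrm{D,D}&\mathrm{D,C}&\mathrm{D,B}&\mathrm{B,B}&\mathrm{B,C}\\
N&n&n+1&n+1&n+2&n+2\\
L&l&l&l&l^2&l^2
\end{array}
\]

Suppose first that the ends are D,\,D or D,\,C, and let $N\ge3$. We use variables $a_k,b_k$ $(1\le k\le N)$ and the quadratic forms defined by
\[
q_0=0,\qquad q_{k-1}+q_k=a_kb_k\quad(1\le k\le N).
\]
For right end D, all $2N$ variables are coordinates on $W_L$, and the cone is $\{q_N=0\}$. For right end C, the coordinates are those with $k<N$, and the cone is $W_L$. In that case $a_N=b_{N-1}$ and $b_N=a_{N-1}$ are abbreviations, so that $q_N=q_{N-2}$.

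For $1\le k\le N-1$ put
\begin{equation}\label{Ek}
E_ka_k=a_{k+1},\qquad E_kb_{k+1}=b_k,\qquad
\tau_k=q_k,\qquad \gamma_k=\frac{q_k^2}{q_{k-1}q_{k+1}},
\end{equation}
with the exceptions
\[
\tau_1=a_1,\quad\gamma_1=\frac{La_1^2}{q_2};\qquad
\tau_{N-1}=b_N,\quad\gamma_{N-1}=\frac{b_N^2}{q_{N-2}}\quad\text{for right end D}.
\]
Then $E_kq_j=\delta_{jk}b_ka_{k+1}$ for $j<N$, and $E_k$ is tangent to the cone. The involutions
\[
\sigma\colon(a_1,b_1)\mapsto(b_1/L,\,La_1),\qquad
\sigma'\colon(a_N,b_N)\mapsto(b_N,a_N)\quad\text{(right end D)}
\]
fix every $q_k$. We define the data of node $0$ by transporting those of node $1$ by $\sigma$. Thus $E_0b_1=La_2$ and $E_0b_2=La_1$. For right end D, node $N$ is obtained in the same way from node $N-1$ and $\sigma'$.

An end B is obtained from an end D by restricting to the subspace fixed by $\sigma$ or $\sigma'$. The two exchanged nodes merge into one. Its map $E$ is the sum of their two maps, and its functions $\tau,\gamma$ are their common restrictions. For left end B, the merged node is node $0$ of $\g$, and node $k\ge2$ of the chain is node $k-1$ of $\g$. In formulas we keep the numbering of the chain.

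\subsection{The crystal $X_L$}
In all cases the cone is a vector space or a quadric of rank at least $5$, so it is irreducible. Let $\cC_L$ be its open subset where no $\tau_i$ vanishes. Outside type $A_n^{(1)}$ this condition reads $q_1\cdots q_{N-1}\ne0$. On $X_L=\cC_L/\C^\times$ put
\[
\vep_i=\frac{E_i\tau_i}{\tau_i},\qquad
e_i^c(x)=\exp\Bigl(\frac{c-1}{\vep_i(x)}E_i\Bigr)x .
\]

\begin{pro}\label{model}
$X_L$ is a pre-geometric crystal, its vector field $D_i$ is induced by $E_i$, and $X_L\cong\cV(\g)_l$.
\end{pro}

\begin{proof}
We have $E_i^2\tau_i=0$ and $E_i\tau_j=0$ for $j\ne i$. So $e_i^c$ multiplies $\tau_i$ by $c$, and it fixes $E_i\tau_i$ and the other $\tau_j$. Also $\gamma_j$ has degree $0$ and is a constant multiple of $\prod_i\tau_i^{a_{ij}}$. The first two assertions follow.

For the last one we introduce the coordinates $x_i,\bar x_i$ of \cite{KNO2}. In type $A_n^{(1)}$ they are given by $(a_1,\dots,a_N)=(x_1,\dots,x_n,1)$. Otherwise put
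\[
\begin{array}{llll}
b_1=1,&b_{k+1}=x_k,&q_k=x_k\bar x_k\ \ (1\le k\le N-2)&\text{for left end D},\\
b_1=x_0,\ b_2=x_0^2,&b_{k+2}=x_k,&q_{k+1}=x_k\bar x_k\ \ (1\le k\le N-3)&\text{for left end B}.
\end{array}
\]
The remaining one or two coordinates $x_i$ are the functions $\tau_k$ with $k\ge N-1$.

At a node $k\ge N-1$, the map $e_k^c$ multiplies that coordinate by $c$ and fixes the others. There $\vep_k=b_{N-1}/\tau_k$, or $\vep_k=b_{N-1}^2/\tau_k$ for right end C. At an unmerged node $1\le k\le N-2$, the only $q_j$ and $b_j$ that move are
\[
q_k\mapsto cq_k,\qquad b_{k+1}\mapsto b_{k+1}\frac{cq_k+q_{k+1}}{q_k+q_{k+1}},
\qquad\text{and}\quad
\vep_k=\frac{b_k}{b_{k+1}}\Bigl(1+\frac{q_{k+1}}{q_k}\Bigr).
\]
For left end D, the map $\sigma$ induces the involution $\bar\sigma$ by which \cite{KNO2} defines node $0$. For left end B we have $q_1=x_0^2/l^2$, and at the merged node
\[
\gamma_0=\frac{x_0^2}{l^2x_1\bar x_1},\qquad \vep_0=\frac{x_0^2+l^2x_1\bar x_1}{x_0^3}.
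\]
Here $e_0^c$ multiplies $b_1$ by $c$ and $b_2$ by $\xi=(c^2q_1+q_2)/(q_1+q_2)$, and rescaling the vector by $\xi/c^2$ restores $b_2=b_1^2$. Together with the $\gamma_k$ above, these are the formulas that describe $\cV(\g)_l$ in \cite[\S\S5.3--5.8]{KNO2}.\footnote{For $A_{2n}^{(2)}$, some exponents in the final expressions for $e_0^c,\vep_0,\gamma_0$ in \cite[\S5.8]{KNO2} are misprinted. Ours are those given by the formulas $y_0\mapsto cy_0$, $\vep_0=y_1/y_0$ and $\gamma_0=y_0^2/(y_1\bar y_1)$ from which they are computed there.}
\end{proof}

\subsection{Verma relations}
The next statement completes the setting of the theorem, but no later argument depends on it. The reduction by symmetry follows \cite[\S7]{KNO2}.

\begin{pro}
Every product $X_{L_1}\times\dots\times X_{L_r}$ $(r\ge1)$ is a geometric crystal.
\end{pro}

\begin{proof}
We use a standard fact about semisimple groups \cite{BK,N}: the crystals on Schubert cells, translated by torus elements, are induced from unipotent crystals, and their products satisfy the Verma relations. In type $A_n^{(1)}$ and for left end D, the nodes $i\ne0$ of $\cV(\g)_l$ form such a crystal by definition. This settles the pairs $i,j\ne0$.

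The shift of indices in type $A_n^{(1)}$, and $\sigma$ for left end D, act on products and permute the nodes. This leaves only the pair $\{0,1\}$ for left end D. There $[D_0,D_1]=0$ and $D_0\gamma_1=D_1\gamma_0=0$ hold on each factor, hence on the product by Lemma \ref{fields}(ii). It follows that $D_0/\vep_0$ and $D_1/\vep_1$ commute, and so do $e_0$ and $e_1$.

A product with left end B lies in a product with left end D as a $\sigma$-fixed subvariety, and the merged node acts by $e_0^ce_1^c$. For parameters near $1$, all our maps are flows defined near a general point of this subvariety, so relations between them restrict to it. The merged node thus commutes with the nodes $k>2$. Its relation with node $2$ is the one for $(s_0s_1s_2)^2=(s_2s_0s_1)^2$ with $\alpha_0(t)=\alpha_1(t)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf A Symmetric Form of the Product}

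Fix $L\ne K$ in $\C^\times$ and put $\kappa=L-K$. Below we define the following objects.
\begin{itemize}
\item An algebraic set $Z_{LK}$, whose points are pairs $(x,w)\in W_L\times W_K$ together with some auxiliary coordinates.
\item Vector fields $\partial_i$ on $Z_{LK}$, which act as $E_i$ on both $x$ and $w$.
\item A {\it flip} $\iota\colon Z_{LK}\to Z_{KL}$, which exchanges $x$ and $w$, preserves every $\partial_i$, and satisfies $\iota^2=\id$.
\item On the locus $Z_{LK}^\circ$ where $x\in\cC_L$, a third vector $y\in W_K$.
\end{itemize}
Rescaling $x$ and $w$ will act on $Z_{LK}$. The auxiliary coordinates have bidegree $(1,1)$, and $y$ has bidegree $(0,1)$.

\begin{pro}\label{key}
\begin{enumerate}[{\rm(i)}]
\item The map $\pi_{LK}=(x,y)\colon Z_{LK}^\circ\to\cC_L\times W_K$ is an isomorphism. We have $\kappa w=M_L(x,K)\,y$, where $M_L(x,K)$ is the linear map \eqref{MA} or \eqref{M}.
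\item $\partial_iy=\gamma_i(x)^{-1}E_iy$.
\item The vector $y$ lies on the cone if and only if $w$ does. The function $\tau_i(x)\tau_i(y)$ is given by a polynomial $T_i$ on $Z_{LK}$, and $T_i\circ\iota=(-1)^{\deg\tau_i}T_i$.
\end{enumerate}
\end{pro}

The rest of this section contains the construction and the proof.

\subsection{$A_n^{(1)}$-case}
Take $Z_{LK}=W_L\times W_K$. For $x=(a_k)$ and $w=(A_k)$ define $y=(u_k)$ by
\[
a_ku_k=T_k=a_kA_{k-1}-a_{k-1}A_k .
\]
Then (iii) is clear. Since $\partial_{k-1}T_k=0$, only $\partial_k$ moves $u_k$, and
\[
\partial_ku_k=-a_{k-1}\partial_k(A_k/a_k)=a_{k-1}T_{k+1}/a_k^2=\gamma_k^{-1}u_{k+1}.
\]
This is (ii). The ratios $p_k=A_k/a_k$ are subject to $p_{k-1}-p_k=u_k/a_{k-1}$ and $p_{k+N}=(K/L)p_k$. This system has exactly one solution, which proves (i). The vector $\kappa w$ has coordinates
\begin{equation}\label{MA}
a_k'=a_kS_k,\qquad S_k=L\sum_{j=k+1}^{k+N}\frac{u_j}{a_{j-1}}.
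\end{equation}

\subsection{The other cases}
Assume first that no end is of type B. Write $x=(a_k,b_k)$ and $w=(A_k,B_k)$, and let $q_k$ mean $q_k(x)$. The auxiliary coordinates are $P_k,\bar P_k$ $(1\le k\le N-1)$, and $Z_{LK}$ is defined by
\begin{gather}
P_{k-1}+P_k=b_kA_k,\qquad \bar P_{k-1}+\bar P_k=a_kB_k\qquad(2\le k\le N-1),\label{Z1}\\
K(P_1-b_1A_1)+L(\bar P_1-a_1B_1)=0,\label{Z2}\\
\begin{cases}
P_{N-1}+\bar P_{N-1}=b_NA_N+a_NB_N&\text{for right end D},\\
P_{N-1}=\bar P_{N-1}&\text{for right end C}.
\end{cases}\label{Z3}
\end{gather}
The flip exchanges $(L,x,P)$ with $(K,w,\bar P)$. For $1\le j,k\le N-1$ put
\[
\partial_kP_j=\delta_{jk}\,b_kA_{k+1},\qquad \partial_k\bar P_j=\delta_{jk}\,B_ka_{k+1}.
\]
By \eqref{Ek}, $\partial_k$ preserves each of the equations. So do $\sigma$ and $\sigma'$, acting on $x,w$ and fixing $P,\bar P$, and we use them to define $\partial_0$ and $\partial_N$. Define $y=(u_k,v_k)$ by
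\begin{equation}\label{y}
\begin{aligned}
u_1&=\frac{B_1}{K}-\frac{P_1}{La_1},&v_1&=K\Bigl(A_1-\frac{P_1}{b_1}\Bigr),\\
u_k&=A_k-\frac{a_kP_k}{q_k},&v_k&=B_k-\frac{b_k\bar P_{k-1}}{q_{k-1}}&&(2\le k\le N-1),\\
u_N&=B_N-\frac{\bar P_{N-1}}{a_N},\quad&v_N&=A_N-\frac{\bar P_{N-1}}{b_N}&&\text{(right end D)}.
\end{aligned}
\end{equation}

The map $\pi_{LK}$ commutes with $\sigma$ and $\sigma'$. Hence it is enough to prove (ii) and (iii) for the nodes $1,\dots,N-1$. The cases with an end B then follow by restricting everything to the fixed loci.

\begin{proof}[Proof of {\rm(i)}]
Put $p_k=P_k/q_k$ and $\bar p_k=\bar P_k/q_k$. Solve \eqref{y} for $w$ and substitute in \eqref{Z1}--\eqref{Z3}, using $a_kb_k=q_{k-1}+q_k$. Equations \eqref{Z1} and \eqref{Z3} then say that the successive differences of the sequence
\[
\bar p_1,\ \dots,\ \bar p_{N-1},\ p_{N-1},\ \dots,\ p_1
\]
are
\[
(t_1,\dots,t_{2N-3})=\Bigl(\frac{a_2v_2}{q_2},\dots,\frac{a_{N-1}v_{N-1}}{q_{N-1}},\ t_{N-1},\
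\frac{b_{N-1}u_{N-1}}{q_{N-2}},\dots,\frac{b_2u_2}{q_1}\Bigr).
\]
Here $t_{N-1}=u_N/b_N+v_N/a_N$ for right end D, and $t_{N-1}=0$ for right end C. Equation \eqref{Z2} becomes
\[
L\bar p_1-Kp_1=t_0,\qquad t_0=\frac{v_1}{a_1}+LK\frac{u_1}{b_1}.
\]
This system has the unique solution $p_k=S_k/\kappa$, $\bar p_k=\bar S_k/\kappa$, where
\begin{equation}\label{S}
(\bar S_1,\dots,\bar S_{N-1},S_{N-1},\dots,S_1)
=\Bigl(t_0+L\sum_{s=1}^{j-1}t_s+K\sum_{s=j}^{2N-3}t_s\Bigr)_{1\le j\le 2N-2}.
\end{equation}
Thus $\pi_{LK}$ is an isomorphism, and $\kappa w$ has coordinates
\begin{equation}\label{M}
\begin{aligned}
a_1'&=\kappa v_1/K+a_1S_1,&b_1'&=K(\kappa u_1+b_1S_1/L),\\
a_k'&=\kappa u_k+a_kS_k,&b_k'&=\kappa v_k+b_k\bar S_{k-1}\qquad(2\le k\le N-1),\\
a_N'&=\kappa v_N+a_N\bar S_{N-1},\quad&b_N'&=\kappa u_N+b_N\bar S_{N-1}.
\end{aligned}
\end{equation}
The last line is omitted for right end C.
\end{proof}

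\begin{proof}[Proof of {\rm(ii)}]
Let $1\le k\le N-1$. The field $\partial_k$ kills $b_1A_1-P_1$ and, for right end D, $a_NB_N-\bar P_{N-1}$. So by \eqref{y} it moves only the coordinates $u_k$ and $v_{k+1}$. Put
\[
F_k=a_{k+1}P_k-q_kA_{k+1},\qquad G_k=b_k\bar P_k-q_kB_k .
\]
Then $\partial_kp_k=-b_kF_k/q_k^2$ and $\partial_k\bar p_k=-a_{k+1}G_k/q_k^2$. Differentiating \eqref{y} gives
\begin{align*}
\partial_ku_k&=\frac{q_{k-1}F_k}{q_k^2}\quad(k\ge2),&
\partial_1u_1&=\frac{F_1}{La_1^2},\\
\partial_kv_{k+1}&=\frac{q_{k+1}G_k}{q_k^2}\quad(k\le N-2),&
\partial_{N-1}v_N&=\frac{G_{N-1}}{b_N^2}\quad\text{(right end D)}.
\end{align*}
On the other hand, \eqref{Z1} and \eqref{Z2} give
\[
F_k=q_{k+1}u_{k+1}\ \ (k\le N-2),\qquad G_k=q_{k-1}v_k\ \ (k\ge2),\qquad G_1=b_1^2v_1/L .
\]
Equation \eqref{Z3} gives $F_{N-1}=a_N^2u_N$ for right end D, and $F_{N-1}=G_{N-1}=q_Nu_N$ for right end C. Substituting, we obtain $\partial_ku_k=\gamma_k^{-1}u_{k+1}$ and $\partial_kv_{k+1}=\gamma_k^{-1}v_k$ in every case.
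\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Put $\rho_k=P_k\bar P_k/q_k$ for $1\le k\le N-1$, and $\rho_0=\rho_N=0$. For $2\le k\le N-1$, equation \eqref{Z1} gives
\begin{align*}
A_kB_k-u_kv_k&=(\bar P_{k-1}+\bar P_k)p_k+(P_{k-1}+P_k)\bar p_{k-1}-(q_{k-1}+q_k)p_k\bar p_{k-1}\\
&=\rho_{k-1}+\rho_k .
\end{align*}
The identity $A_kB_k-u_kv_k=\rho_{k-1}+\rho_k$ also holds for $k=1$ by \eqref{Z2}, and for $k=N$ with right end D by \eqref{Z3}. Taking alternating sums, we get for all these $k$
\begin{equation}\label{q}
q_k(y)=q_k(w)-\rho_k .
\end{equation}
The case $k=N$ is the assertion about the cone. For $k<N$ we get
\[
q_k(x)q_k(y)=q_k(x)q_k(w)-P_k\bar P_k,
\]
which is invariant under the flip. Finally, the flip changes the sign of
\[
a_1u_1=a_1B_1/K-P_1/L\qquad\text{and}\qquad b_Nv_N=b_NA_N-\bar P_{N-1}\quad\text{(right end D)},
\]
by \eqref{Z2} and \eqref{Z3} respectively.
\end{proof}

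%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf M-matrices and Rigidity}

\subsection{The matrices $E_i(z)$}
We identify all the spaces $W_z$ with one space $W$ by means of their coordinates, in the order $a_1,a_2,\dots,b_2,b_1$ (or $a_1,\dots,a_N$ in type $A_n^{(1)}$). At an end B we omit the redundant coordinate $b_1=za_1$ or $b_N=a_N$. Then $E_i$ becomes a matrix $E_i(z)$ polynomial in $z$. Only $E_0(z)$ depends on $z$, and every $E_i(0)$ is strictly upper triangular.

\begin{lem}\label{irred}
For $z\ne0$, the matrices $E_i(z)$ $(i\in I)$ act irreducibly on $W$.
\end{lem}

\begin{proof}
Each $E_i(z)$ sends basis vectors to multiples of basis vectors. The resulting graph is an oriented cycle, with one vertex doubled at each end D. So every basis vector generates $W$.

By triangularity, a non-zero invariant subspace contains a vector $x\ne0$ killed by all $E_i$ with $i\ne0$. Unless the left end is B, its only non-zero coordinate is $a_1$. For left end B, only $a_1$ and $a_2$ can be non-zero. In that case $E_0a_1=a_2$ and $E_0b_2=2za_1$, so $E_0x$ or $E_0^2x$ is a non-zero multiple of a basis vector.
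\end{proof}

\begin{lem}\label{schur}
Let $X$ be a pre-geometric crystal, and let $C$ be an endomorphism of $W$ with entries in $\C(X)[z,z^{-1}]$. If $D_iC=[E_i(z),C]$ for all $i$, then $C$ is a scalar matrix.
\end{lem}

\begin{proof}
An $m$-fold commutator $[E_{i_1},[\dots,[E_{i_m},C]\dots]]$ is an iterated derivative of $C$ along $X$. It therefore involves only powers of $z$ that occur in $C$. But any product of $\dim W$ matrices $E_i(z)$ is divisible by $z$. Hence all $m$-fold commutators vanish for large $m$.

Take the least $m\ge0$ for which they are all scalar, and suppose that $m>0$. Having trace zero, they vanish. Then the $(m-1)$-fold commutators commute with every $E_i(z)$, so they are scalar by Lemma \ref{irred} and Schur's lemma. This contradicts the choice of $m$.
\end{proof}

\subsection{M-matrices}
Formulas \eqref{MA} and \eqref{M}, with $K=z$, define a matrix $M_L(x,z)$ acting on $W$. Its entries are regular functions of $x\in X_L$ and Laurent polynomials in $z$. In particular it is defined at $z=L$.

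\begin{lem}\label{Mprop}
\begin{enumerate}[{\rm(i)}]
\item The matrix $M=M_L(x,z)$ satisfies
\begin{equation}\label{gauge}
D_iM=E_i(z)M-\gamma_i^{-1}ME_i(z).
\end{equation}
\item It is invertible for $z\ne\pm L$, and the image of $M_L(x,L)$ lies in $\C x$.
\item For every $K\in\C^\times$ and generic $(x,y)\in\cC_L\times\cC_K$, we have $M_L(x,K)y\in\cC_K$.
\item For every $K\in\C^\times$, the product $M_{L_1}(x_1,K)\cdots M_{L_r}(x_r,K)$ is non-zero for generic $(x_1,\dots,x_r)\in X_{L_1}\times\dots\times X_{L_r}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Apply $\partial_i$ to $\kappa w=My$ and use Proposition \ref{key}(ii). This proves \eqref{gauge} for $z\ne L$, hence identically in $z$.

(ii) Let $K\ne\pm L$ and suppose that $w=0$. In type $A_n^{(1)}$ this gives $y=0$ at once. Otherwise \eqref{Z1} and \eqref{Z3} give $\bar P_1=\pm P_1$, so \eqref{Z2} forces $P=\bar P=0$, and again $y=0$. For $K=L$, all the sums $S_k,\bar S_k$ are equal, and $M_L(x,L)y=S_1x$.

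(iii) The vector $x'=M_L(x,K)y$ lies on the cone, by Proposition \ref{key}(iii) if $K\ne L$ and by (ii) if $K=L$. As the cones are irreducible, it suffices to find $x\in\cC_L$ and $y$ on the cone with $x'\in\cC_K$. Take $x$ generic, and let $u_2=1$ be the only non-zero coordinate of $y$. Then each of the sums $S_k,\bar S_k$ has exactly one non-zero term. This settles type $A_n^{(1)}$. In the other types \eqref{q} gives the identity
\begin{equation}\label{qprime}
q_k(x')=\kappa^2q_k(y)+q_k(x)S_k\bar S_k\qquad(1\le k\le N-1),
\end{equation}
which extends to $K=L$ by continuity. For our $y$ we have $q_k(y)=0$, so $q_k(x')\ne0$.

(iv) By \eqref{gauge}, the span of the images of all $M_L(x,K)$, $x\in X_L$, is invariant under the $E_i(K)$. It is non-zero by (iii), so it equals $W$ by Lemma \ref{irred}. Thus $F\,M_L(x,K)\ne0$ for generic $x$ whenever $F$ is a non-zero matrix. Now use induction on $r$.
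\end{proof}

\subsection{Automorphisms of products}

\begin{thm}\label{rigid}
For any $L_1,\dots,L_r\in\C^\times$, the only automorphism of the geometric crystal $X=X_{L_1}\times\dots\times X_{L_r}$ is the identity.
\end{thm}

\begin{proof}
Let $\phi(x_1,\dots,x_r)=(x_1',\dots,x_r')$ be an automorphism, and put
\[
M=M_{L_1}(x_1,z)\cdots M_{L_r}(x_r,z),\qquad M'=M\circ\phi .
\]
By Lemma \ref{fields}(ii) and the Leibniz rule, $M$ satisfies \eqref{gauge} on $X$, because the intermediate terms cancel. So does $M'$, since $\phi$ preserves $D_i$ and $\gamma_i$. The $E_i(z)$ have trace zero, so $D_i\det M=0$. Hence $C=\det(M)\,M'M^{-1}$ satisfies the hypotheses of Lemma \ref{schur}. We conclude that $M'=sM$ for some $s\in\C(X)(z)$.

By Lemma \ref{Mprop}(iv), both $M$ and $M'$ are non-zero at $z=L_1$. So $s$ has neither a zero nor a pole there, and the two matrices have the same image at $z=L_1$. By Lemma \ref{Mprop}(ii) these images are $\C x_1$ and $\C x_1'$. Thus $x_1'=x_1$ in $X_{L_1}$. Cancel the first factor from $M'=sM$, and repeat the argument at $z=L_2,\dots,L_r$.
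\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Tropical R Maps}

\subsection{Definition}
We use the definition of \cite[\S9.1]{KNO2}.

\begin{df}
A {\it tropical R map} on a family $\{X_\lambda\}$ of geometric crystals is a family of isomorphisms $\cR_{\lambda\mu}\colon X_\lambda\times X_\mu\to X_\mu\times X_\lambda$ such that
\[
\cR_{\mu\lambda}\cR_{\lambda\mu}=\id,\qquad
\cR^{(12)}\cR^{(23)}\cR^{(12)}=\cR^{(23)}\cR^{(12)}\cR^{(23)}.
\]
The second equation is imposed on every triple product, and the superscripts indicate the factors on which $\cR$ acts.
\end{df}

\subsection{Existence and explicit form}
We identify $\cV(\g)_l$ with $X_L$ by Proposition \ref{model}, and write $x=(a_k,b_k)$ and $y=(u_k,v_k)$ as before.

\begin{thm}\label{exist}
For every $\g$ in \eqref{types}, the family $\{\cV(\g)_l\}_{l\in\C^\times}$ has a tropical R map. It is given by $\cR_{LK}(x,y)=(x',y')$, where
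\begin{equation}\label{R1}
x'=M_L(x,K)\,y,\qquad \tau_i(y')=\frac{\tau_i(x)\tau_i(y)}{\tau_i(x')}\quad(i\in I)
\end{equation}
and, for $\g\ne A_n^{(1)}$,
\begin{equation}\label{R2}
v_{k+1}'=\frac{H_k}{q_k(x')},\qquad
H_k=v_{k+1}q_k(x)S_k-(L-K)\,b_{k+1}q_k(y)\quad(1\le k\le N-2).
\end{equation}
\end{thm}

Here $M_L(x,K)$ and $S_k$ are given by \eqref{MA}, \eqref{S} and \eqref{M}. The formulas determine $y'=(u'_k,v'_k)$, since $u_k'v_k'=q_{k-1}(y')+q_k(y')$.

\begin{proof}
For $L=K$ the formulas give $x'=S_1x$ and $y'=y/S_1$, so $\cR_{LL}=\id$. For $L\ne K$ put
\[
\cR_{LK}=\pi_{KL}\circ\iota\circ\pi_{LK}^{-1}.
\]
This is defined on the subset of $\cC_L\times\cC_K$ where $w\in\cC_K$, which is open and dense by Lemma \ref{Mprop}(iii). By Proposition \ref{key}(iii) it takes values in $\cC_K\times\cC_L$, and its inverse is $\cR_{KL}$. By homogeneity it induces a birational map $X_L\times X_K\to X_K\times X_L$.

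By Proposition \ref{key}(ii) and Lemma \ref{fields}(ii), the field $\partial_i$ induces $D_i$ on both products. So $\cR_{LK}$ preserves $D_i$. By Proposition \ref{key}(iii) it multiplies $\tau_i(x)\tau_i(y)$ by $(-1)^{\deg\tau_i}$. Since $\gamma_j$ is a monomial of degree $0$ in the $\tau_i$, it preserves $\gamma_j(x)\gamma_j(y)$. By Lemma \ref{fields}(i), $\cR_{LK}$ is an isomorphism.

Both sides of the Yang--Baxter equation are now isomorphisms from $X_{L_1}\times X_{L_2}\times X_{L_3}$ to $X_{L_3}\times X_{L_2}\times X_{L_1}$. They coincide by Theorem \ref{rigid}.

It remains to derive the formulas. Let $(w,\tilde y)$ be the image of $(x,y)$ in $\cC_K\times\cC_L$, and choose the representatives $x'=\kappa w$ and $y'=-\tilde y/\kappa$. Then \eqref{R1} follows from Proposition \ref{key}(i) and (iii). By \eqref{y} and \eqref{q},
\[
\tilde v_{k+1}=b_{k+1}-\frac{B_{k+1}P_k}{q_k(w)}=\frac{b_{k+1}q_k(y)-v_{k+1}P_k}{q_k(w)} .
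\]
Substituting $P_k=q_k(x)S_k/\kappa$ gives \eqref{R2}.
\end{proof}

\begin{rem}
For $D_n^{(1)}$, normalize $b_1=v_1=1$ and let $1\le k\le n-2$. Expanding \eqref{S} shows that the functions $\overline V_k$, $\overline V_k^*$, $\overline W_k$ of \cite[\S9.2]{KNO2} are $b_{k+1}'/v_{k+1}$, $H_k/(b_{k+1}q_k(y))$ and $q_k(x')/q_k(y)$.

In all types the map is subtraction-free in $L,K$ and the coordinates of \cite{KNO2}. In \eqref{M} and \eqref{R2}, each negative term cancels against a term of \eqref{S}. For instance, $a_kS_k$ contains $Ku_k(1+q_k/q_{k-1})$, and $v_{k+1}q_kS_k$ contains $Lb_{k+1}(q_k(y)+q_{k+1}(y))$. At a node with $\tau_k=q_k$, equation \eqref{qprime} gives
\[
b_{k+1}q_k(x')=q_kS_kb_{k+1}'-\kappa H_k,\qquad
v_{k+1}q_k(x')=\kappa q_k(y)b_{k+1}'+\bar S_kH_k,
\]
where for right end C and $k=N-1$ we use the abbreviations of \S\ref{chain}. Eliminating $\kappa$ yields a subtraction-free expression for $q_k(x')$.
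\end{rem}

\subsection{Uniqueness}

\begin{thm}\label{unique}
Let $\g$ be as in \eqref{types} and $l,m\in\C^\times$. The map of Theorem \ref{exist} is the only isomorphism of geometric crystals $\cV(\g)_l\times\cV(\g)_m\to\cV(\g)_m\times\cV(\g)_l$. In particular, the family $\{\cV(\g)_l\}$ has exactly one tropical R map.
\end{thm}

\begin{proof}
If $\cR'$ is another isomorphism, then $\cR^{-1}\cR'$ is an automorphism of $\cV(\g)_l\times\cV(\g)_m$. It is the identity by Theorem \ref{rigid}.
\end{proof}

\begin{thebibliography}{KOTY2}

\bibitem[BK]{BK} A.~Berenstein and D.~Kazhdan, Geometric and unipotent crystals, Geom. Funct. Anal., Special Volume (2000), 188--236.

\bibitem[E]{E} P.~Etingof, Geometric crystals and set-theoretical solutions to the quantum Yang--Baxter equation, arXiv:math/0112278.

\bibitem[F]{F} G.~Frieden, The geometric $R$-matrix for affine crystals of type $A$, arXiv:1710.07243.

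\bibitem[GV]{GV} V.~M.~Goncharenko and A.~P.~Veselov, Yang--Baxter maps and matrix solitons, arXiv:math-ph/0303032.

\bibitem[KNW]{KNW} S.~Kakei, J.~J.~C.~Nimmo and R.~Willox, Yang--Baxter maps from the discrete BKP equation, SIGMA {\bf 6} (2010), 028.

\bibitem[KNO1]{KNO1} M.~Kashiwara, T.~Nakashima and M.~Okado, Affine geometric crystals and limit of perfect crystals, Trans. Amer. Math. Soc. {\bf 360} (2008), 3645--3686; arXiv:math/0512657.

\bibitem[KNO2]{KNO2} M.~Kashiwara, T.~Nakashima and M.~Okado, Tropical R maps and affine geometric crystals, Represent. Theory {\bf 14} (2010), 446--509; arXiv:0808.2411.

\bibitem[KOTY1]{KOTY1} A.~Kuniba, M.~Okado, T.~Takagi and Y.~Yamada, Geometric crystal and tropical $R$ for $D_n^{(1)}$, Int. Math. Res. Not. (2003), 2565--2620; arXiv:math/0208239.

\bibitem[KOTY2]{KOTY2} A.~Kuniba, M.~Okado, T.~Takagi and Y.~Yamada, Tropical $R$ and tau functions, arXiv:math/0303088.

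\bibitem[MS]{MS} V.~B.~Matveev and M.~A.~Salle, {\it Darboux Transformations and Solitons}, Springer, 1991.

\bibitem[N]{N} T.~Nakashima, Geometric crystals on Schubert varieties, J. Geom. Phys. {\bf 53} (2005), 197--225.

\bibitem[O]{O} M.~Okado, Decoration functions for affine geometric crystals associated to cominuscule representations, arXiv:2612.08517.

\bibitem[SV]{SV} Yu.~Suris and A.~Veselov, Lax matrices for Yang--Baxter maps, arXiv:math/0304122.

\bibitem[Y]{Y} Y.~Yamada, A birational representation of Weyl group, combinatorial $R$-matrix and discrete Toda equation, in {\it Physics and Combinatorics 2000}, World Scientific, 2001, 305--319.

\end{thebibliography}

\end{document}
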